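\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\Y{{\mathbf Y}}
\def\YF{{\mathbf Y F}}
\def\one{{\mathtt 1}}
\def\two{{\mathtt 2}}

\begin{document}

\title[Strings and Smith normal forms]
{Strings and Smith normal forms in the Young-Fibonacci posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller and Reiner proved that in the $r$-differential Young-Fibonacci posets
$Z(r)$, the matrix $DU+tI$ has a Smith normal form over $\ZZ[t]$, along with
two companion statements on the rank sizes and the cokernel of $U$.
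We give a short proof of all three, by writing down an integral basis
from which the Smith form can be read off.

The same argument recovers the corresponding theorems for Young's lattice $\Y$
and its Cartesian powers $\Y^r$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and the main theorem}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our goal is a short proof of Theorem~\ref{thm:main} below, which is due to
Miller and Reiner. Some notation comes first.

Let $P$ be a graded poset with a least element and finite ranks
$P_0,P_1,\ldots$. Put $p_n:=|P_n|$ and $\Delta p_n:=p_n-p_{n-1}$, where
$P_n=\varnothing$ for $n<0$. The {\it up} and {\it down} maps
$$
U_n:\ZZ P_n\rightarrow\ZZ P_{n+1},\qquad D_n:\ZZ P_n\rightarrow\ZZ P_{n-1}
$$
take an element to the sum of its upper covers and to the sum of its lower
covers, respectively. We write $DU_n:=D_{n+1}U_n$, and usually drop subscripts.
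Following Stanley \cite{S1}, call $P$ {\it $r$-differential}, for a positive
integer $r$, if
\begin{equation}
\label{eq:commutation}
DU-UD=rI.
\end{equation}
The standard examples are the powers $\Y^r$ of Young's lattice and the
Young-Fibonacci posets $Z(r)$, whose definition is recalled in
Section~\ref{sec:Fibonacci}. Throughout, set
$$
\delta:=\begin{cases}1&\text{ if }r=1,\\ 0&\text{ if }r\geq 2.\end{cases}
$$

A square matrix over $\ZZ[t]$ {\it has a Smith form} if suitable
$\ZZ[t]$-bases of its source and target make it diagonal, with each diagonal
entry dividing the next. This is not automatic, since $\ZZ[t]$ is not a
principal ideal domain.

\begin{theorem}[{\cite[Theorem 5.1]{MR}}]
\label{thm:main}
Let $P=Z(r)$ with $r\geq 1$. Then for every $n\geq 0$,
\begin{enumerate}
\item[(i)] $DU_n+tI$ has a Smith form over $\ZZ[t]$,
\item[(ii)] $\Delta p_n\geq\Delta p_{n-j-\delta}$ for $1\leq j\leq n$, and
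\item[(iii)] the cokernel of $U_n$ is free abelian.
\end{enumerate}
\end{theorem}

Miller and Reiner conjectured these three assertions for all $r$-differential
posets \cite[Conjectures 1.1, 2.3, 2.4]{MR}. For $Z(r)$ the work lies in (i),
which they prove by block row and column operations. They use one recursion for
$r\geq 2$ and another for $r=1$; the second passes through an auxiliary family
of matrices and a direct check of the cases $n\leq 3$.
Cai and Stanley \cite{CS} then proved (i) for $\Y$, and an unpublished proof for
$\Y^r$ by Nie is reported in \cite{S2}. Shah \cite{Shah} proved (i) for a class
of posets that includes $Z(r)$ and $\Y^r$, by lifting a decomposition into cyclic
modules from each rank to the next and correcting its generators with the help of
a Hermite normal form.

The proof given here treats all $r$ with a single elimination, carried out in
one rank. It needs no recursion on matrices, no structure theory of modules, and
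no prior knowledge of the eigenvalues of $DU$. Its combinatorial content is that
$Z(r)$ has a set of words which spans a complement to the image of $U$ and is
closed under prefixing the letter $\one_1$.

The idea of cutting a basis into strings on which $DU$ is nearly bidiagonal, and
the divisibility that makes elimination along the strings succeed, are due to Cai
and Stanley \cite[\S2]{CS}, who work with complete symmetric functions.
Lifting generators along $D$ is the basic step in \cite[\S4]{Shah}, and the
vectors $U^iD^iv$ for one particular $v$ appear in \cite[\S6.3]{MR} and
\cite[Proposition 2.3]{Miller}. What we add is the construction of a whole
integral basis of such vectors. In this basis the bidiagonal rule is exact except
at the end of each string, so that elimination becomes one substitution.

Section~\ref{sec:strings} derives (i), (ii), (iii) from a condition on
complements to the image of $U$.

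Section~\ref{sec:Fibonacci} checks the condition for $Z(r)$, which finishes the
proof of Theorem~\ref{thm:main}.

Section~\ref{sec:Young}, which is not needed for that proof, checks it for $\Y^r$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complements and strings}
\label{sec:strings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $P$ be any $r$-differential poset. Applying \eqref{eq:commutation} to the
least element gives $p_1=r$. Hence $P_\delta$ has a single element $z$, and
$UDz=\delta z$.

\begin{definition}
Let $n\geq\delta$. A {\it system of complements up to rank $n$} is a sequence of
subsets $C_m\subset\ZZ P_m$ for $\delta\leq m\leq n$, with $C_\delta=\{z\}$, such
that for $\delta<m\leq n$:
\begin{enumerate}
\item[(C1)] The vectors $Uy$ for $y\in P_{m-1}$, together with the elements of
$C_m$, form a $\ZZ$-basis of $\ZZ P_m$.
\item[(C2)] Every element of $C_{m-1}$ equals $Dc$ for some $c\in C_m$.
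\end{enumerate}
\end{definition}

\subsection{On the Smith form}

Fix $n\geq\delta$, and for $0\leq\ell\leq n-\delta+1$ put
$$
f_\ell:=a_0a_1\cdots a_{\ell-1},\qquad\text{where}\qquad
a_i:=\begin{cases}
t+r(i+1)&\text{ if }i<n-\delta,\\
t+r(n+1)&\text{ if }i=n-\delta.
\end{cases}
$$

\begin{proposition}
\label{prop:smith}
If $P$ has a system of complements up to rank $n$, then $X:=DU_n+tI$ has a Smith
form over $\ZZ[t]$. Its entries other than $1$ are the $f_\ell$ for
$1\leq\ell\leq n-\delta+1$, with multiplicities $|C_{n-\ell+1}|-|C_{n-\ell}|$,
where $C_{\delta-1}:=\varnothing$.
\end{proposition}

\begin{proof}
{\sf Step 1. A basis.}
By (C1) and induction on $m$, the vectors
\begin{equation}
\label{eq:basis}
U^ic\qquad(0\leq i\leq m-\delta,\ \ c\in C_{m-i})
\end{equation}
form a basis of $\ZZ P_m$. Use (C2) to choose, for each element of each
$C_{m-1}$, a preimage under $D$ in $C_m$. Distinct elements have distinct
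preimages, so these choices partition $C_\delta\sqcup\cdots\sqcup C_n$ into
{\it strings}
$$
v,\ Dv,\ \ldots,\ D^{\ell(v)-1}v,
$$
one for each $v\in C_n$. Exactly $|C_{n-\ell+1}|$ strings have length at least
$\ell$. For $m=n$, the basis \eqref{eq:basis} now reads
$$
v_i:=U^iD^iv\qquad(v\in C_n,\ \ 0\leq i<\ell(v)).
$$
Call $v_i$ {\it inner} if $i<\ell(v)-1$.

\vskip.1in
\noindent
{\sf Step 2. The action of $X$.}
Iterating \eqref{eq:commutation} gives $DU^{i+1}=r(i+1)U^i+U^{i+1}D$, so
$$
Xv_i=(t+r(i+1))\,v_i+U^{i+1}D^{i+1}v.
$$
For inner $v_i$ this says
\begin{equation}
\label{eq:inner}
Xv_i=a_iv_i+v_{i+1}.
\end{equation}
At the end of a string, with $\ell=\ell(v)$, it gives
\begin{equation}
\label{eq:last}
Xv_{\ell-1}=a_{\ell-1}v_{\ell-1}
+\sum_{w\in C_n}\ \sum_{\ell\leq j<\ell(w)}\gamma_{w,j}\,w_j
\end{equation}
for some integers $\gamma_{w,j}$. Indeed, if $\ell\leq n-\delta$, expand
$D^\ell v$ in the basis \eqref{eq:basis} of $\ZZ P_{n-\ell}$ and apply $U^\ell$.
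Otherwise $\ell=n-\delta+1$ and the string ends at $z$. Then
$U^\ell D^\ell v=U^{\ell-1}(UDz)=\delta v_{\ell-1}$ and $r\ell+\delta=r(n+1)$,
so \eqref{eq:last} holds with an empty sum.

\vskip.1in
\noindent
{\sf Step 3. Elimination.}
Let $L$ be the $\ZZ[t]$-span of the $Xv_i$ with $v_i$ inner. By \eqref{eq:inner},
these vectors together with $C_n$ form a basis of $\ZZ[t]P_n$, and every basis
vector $w_j$ satisfies $w_j\equiv(-1)^jf_j\,w$ modulo $L$. Substitute this into
\eqref{eq:last}. Since $f_\ell$ divides $f_j$ for $j\geq\ell$, the result is
$$
(-1)^{\ell-1}Xv_{\ell-1}\equiv f_\ell\,v^*\pmod L,
$$
where $v^*$ is $v$ plus a $\ZZ[t]$-combination of elements $w\in C_n$ with
$\ell(w)>\ell(v)$. So by subtracting a $\ZZ[t]$-combination of inner vectors from
$(-1)^{\ell-1}v_{\ell-1}$, one obtains a vector $v'$ with
$Xv'=f_{\ell(v)}\,v^*$. Both
$$
\{v_i: v_i\text{ inner}\}\cup\{v':v\in C_n\}
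\qquad\text{and}\qquad
\{Xv_i: v_i\text{ inner}\}\cup\{v^*:v\in C_n\}
$$
are bases of $\ZZ[t]P_n$, as they come from bases by triangular changes with
$\pm1$ on the diagonal. With respect to them, $X$ is diagonal with entries $1$
and $f_{\ell(v)}$. Listing these by increasing degree gives a Smith form.
\end{proof}

\subsection{On the rank sizes and cokernels}

\begin{corollary}
\label{cor:all-three}
If $P$ has a system of complements up to rank $n$ for every $n\geq\delta$, then
assertions {\rm(i), (ii), (iii)} of Theorem~\ref{thm:main} hold for $P$.
\end{corollary}

\begin{proof}
Assertion (i) is trivial for $n=0$, and otherwise is
Proposition~\ref{prop:smith}.

For $m>\delta$, condition (C1) shows that the cokernel of $U_{m-1}$ is free of
rank $|C_m|=\Delta p_m$. As $U_0$ is bijective when $r=1$, this proves (iii).

Condition (C2) gives $|C_{m-1}|\leq|C_m|$, and $|C_\delta|=1=\Delta p_0$. Hence
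$$
\Delta p_0\leq\Delta p_{\delta+1}\leq\Delta p_{\delta+2}\leq\cdots.
$$
The only other differences that occur in (ii) are $\Delta p_{-1}$ and
$\Delta p_1$ when $r=1$, and both vanish. This proves (ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The posets $\YF$ and $Z(r)$}
\label{sec:Fibonacci}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The elements of $Z(r)$ are the words in the letters $\one_1,\ldots,\one_r,\two$,
ranked by the sum of their digits. One moves down a covering relation either by
erasing the leftmost letter other than $\two$, or by replacing one letter in the
initial run of $\two$'s with some $\one_k$. The case $Z(1)$ is the
Young-Fibonacci lattice $\YF$.

Extending concatenation linearly, the definition says that
\begin{equation}
\label{eq:down}
D(\one_kw)=w,\qquad D(\two w)=\sum_{k=1}^r\one_kw+\two(Dw).
\end{equation}
The familiar formula
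\begin{equation}
\label{eq:up}
Uw=\sum_{k=1}^r\one_kw+\two(Dw)
\end{equation}
follows by induction on the rank of $w$: for $y$ of smaller rank it gives
$D(\two y)=Uy$, so that $\two y$ covers $w$ exactly when $w$ covers $y$.
Applying $D$ to \eqref{eq:up} gives $DUw=rw+UDw$, so $Z(r)$ is $r$-differential,
as shown in \cite{S1}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_\delta=P_\delta$, and for $m>\delta$ let $C_m$ be the set of words of rank
$m$ that
\begin{enumerate}
\item[$\bullet$] do not begin with $\one_r$, if $r\geq 2$,
\item[$\bullet$] begin with $\one\one$, if $r=1$ (here $\one:=\one_1$).
\end{enumerate}
By Corollary~\ref{cor:all-three}, we need only check (C1) and (C2).

If $w\in C_{m-1}$, then $\one_1w\in C_m$ and $D(\one_1w)=w$. This is (C2).

For (C1), we must show that the $Uy$ with $y\in P_{m-1}$ form a basis modulo the
span of $C_m$. Compare them with the words outside $C_m$, using \eqref{eq:up}.

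\vskip.1in
\noindent
{\sf Case 1. $r\geq 2$.}
The words outside $C_m$ are the $\one_ry$ with $y\in P_{m-1}$, and
$Uy\equiv\one_ry$.

\vskip.1in
\noindent
{\sf Case 2. $r=1$.}
As $v$ runs over $P_{m-2}$ and $w$ over $P_{m-3}$, the elements of $P_{m-1}$ are
the words $\one v$ and $\two w$, while the words outside $C_m$ are $\two v$ and
$\one\two w$. Now
$$
U(\one v)\equiv\two v,\qquad
U(\two w)=\one\two w+(\text{words beginning with }\two),
$$
so the transition matrix is unitriangular.
\end{proof}

\begin{example}
Take $\YF$ and $n=4$, so that $C_4$ consists of $v=\mathtt{1111}$ and
$w=\mathtt{112}$. The strings are
$(\mathtt{1111},\mathtt{111},\mathtt{11},\mathtt{1})$ and $(\mathtt{112})$.
In the basis $v_0,v_1,v_2,v_3,w_0$,
$$
DU_4+tI=
\left[\begin{array}{cccc|c}
t+1&0&0&0&0\\
1&t+2&0&0&1\\
0&1&t+3&0&-2\\
0&0&1&t+5&1\\ \hline
0&0&0&0&t+1
\end{array}\right].
$$
Modulo the first three columns, the last two are
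$$
(t+1)(t+2)(t+3)(t+5)\cdot(-v)
\qquad\text{and}\qquad
(t+1)\cdot\left(w-(t^2+7t+11)v\right).
$$
The Smith entries are therefore $1,\ 1,\ 1,\ t+1,\ (t+1)(t+2)(t+3)(t+5)$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Young's lattice and its Cartesian powers}
\label{sec:Young}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the following standard facts; see \cite[Chapter I]{M} and
\cite[Remark on p.~926]{S1}. Sending a partition to its Schur function identifies
$\ZZ\Y$ with the polynomial ring $\ZZ[h_1,h_2,\ldots]$ on the complete symmetric
functions, where $h_k$ has degree $k$. Then $U$ is multiplication by $h_1$, and
$D$ is the derivation with $Dh_k=h_{k-1}$, where $h_0=1$.

Taking tensor powers identifies $\ZZ\Y^r$ with the polynomial ring on variables
$h_k^{(s)}$ for $k\geq 1$ and $1\leq s\leq r$. Here $U$ is multiplication by
$u:=h_1^{(1)}+\cdots+h_1^{(r)}$, and $D$ is the derivation with
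$Dh_k^{(s)}=h_{k-1}^{(s)}$. From now on $h_k$ means $h_k^{(1)}$.

In the next theorem, (i) is the result of Cai--Stanley, Nie and Shah mentioned in
Section~\ref{sec:intro}, while (ii) and (iii) are from \cite[\S6.1]{MR}.

\begin{theorem}
Assertions {\rm(i), (ii), (iii)} of Theorem~\ref{thm:main} hold for $P=\Y^r$ with
$r\geq 1$.
\end{theorem}

\begin{proof}
Write each monomial as $\mu=h_k\nu$ with $k\geq 0$ as large as possible. Call $k$
its {\it height}, and put $\sigma\mu:=h_{k+1}\nu$. Let $M_\delta=\{h_\delta\}$,
and for $m>\delta$ let $M_m$ be the set of monomials of degree $m$ not divisible
by $h_1^{(r)}$. Then $\sigma$ maps $M_{m-1}$ into $M_m$. Given $n\geq\delta$,
define $C_m$ for $\delta\leq m\leq n$ to consist of the polynomials
$$
c(\mu):=D^{n-m}\sigma^{n-m}\mu\qquad(\mu\in M_m).
$$
Then $c(h_\delta)=h_\delta=z$, and $c(\mu)=Dc(\sigma\mu)$ when $m<n$, which gives
(C2).

For (C1), let $m>\delta$. The map $U$ is injective, and its cokernel, the quotient
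by $u$, is the polynomial ring on the variables other than $h_1^{(r)}$. In degree
$m$ this quotient has basis $M_m$. If $\mu=h_k\nu\in M_m$ has height $k$, then the
Leibniz rule gives
$$
c(\mu)=D^{n-m}(h_{k+n-m}\,\nu)
=\mu+\sum_{j=1}^{n-m}\binom{n-m}{j}\,h_{k+j}\,D^j\nu.
$$
None of the variables $h_{k+j}$ here is $h_1^{(r)}$, since $k\geq 2$ when $r=1$.
So in the quotient, $c(\mu)$ is $\mu$ plus a combination of monomials of greater
height, and the $c(\mu)$ form a basis there. This is (C1), and
Corollary~\ref{cor:all-three} applies.
\end{proof}

\begin{remark}
We make no claim about the conjectures of \cite{MR} for arbitrary differential
posets. Systems of complements force $\Delta p_2\leq\Delta p_3\leq\cdots$, and the
computations reported in \cite[\S3]{MR} include $1$-differential posets for which
this fails.
\end{remark}

\end{document}
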